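# A non-rectifiable multiscale substitution tiling, and the sharp exponent in the Burago–Kleiner criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smilansky and Solomon asked whether a multiscale substitution tiling can fail to be bi-Lipschitz equivalent to a lattice. We show that it can. We construct substitution schemes on finitely many right triangles, using only translations and dilations, none of whose tilings is bi-Lipschitz equivalent to $\mathbb Z^2$. The obstruction in the proof resembles the shear mismatch which Haynes used to rectify cut-and-project sets. We also construct a non-rectifiable planar Delone set with discrepancy $O(R^2/\log R)$ on squares of side $R$. No higher power of the logarithm is possible.

## 1. Introduction

A Delone set in $\mathbb R^2$ is *rectifiable* if it has a bi-Lipschitz (BL) bijection onto $\mathbb Z^2$. A tiling is rectifiable if the set of centroids of its tiles is. Burago–Kleiner [BK1] and McMullen [M] showed that non-rectifiable Delone sets exist. Primitive substitution tilings [So] and linearly repetitive sets [ACG] are rectifiable. Haynes recently constructed a non-rectifiable cut-and-project set [H1], and proved that planar cut-and-project sets with interval windows are always rectifiable [H2]. See [SS3] for a survey.

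A *multiscale substitution scheme* [SS1, Definition 2.1] is a finite list of labelled prototiles of unit area, each tessellated by translates of rescaled prototiles. Inflating a prototile, and subdividing every piece of area greater than 1 until none is left, gives a *generating patch*. The tilings of the scheme are the tilings of the plane that are limits of translates of generating patches.

The scheme is *irreducible* if every type of tile has descendants of every type. It is *incommensurable* if two chains of subdivisions, each returning to its initial type, have contraction ratios with rationally independent logarithms.

Smilansky and Solomon proved that incommensurable polygonal tilings are never at bounded displacement from a lattice, and that some fail the Burago–Kleiner sufficient condition for rectifiability [SS1, §8]. They also proved that these tilings are never almost linearly repetitive, and asked [SS2, §1]:

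> Does there exist a non-rectifiable multiscale substitution tiling?

The answer is yes.

**Theorem A.** *Let $0<\theta<\pi/4$, and suppose that $\xi=\log\sin\theta/\log\cos\theta$ is irrational with irrationality exponent greater than 4. For every sufficiently large odd $n$, the scheme $\sigma(\theta,n)$ of §2 is irreducible and incommensurable, and none of its tilings is rectifiable. Its prototiles are labelled right triangles with an angle $\theta$.*

The map $\theta\mapsto\xi$ is a diffeomorphism onto $(1,\infty)$, so the admissible angles form a residual set. One example is $\xi=1+\sum_k10^{-k!}$. We make no claim when the exponent is at most 4.

Our second result concerns the sufficient condition itself. By [BK2], a Delone set $\Lambda$ is rectifiable if
$$\#(\Lambda\cap Q)=\varrho R^2+O\big(R^2/(\log R)^{s}\big)$$
for some $\varrho>0$ and $s>1$, uniformly over axis-parallel squares $Q$ of side $R\ge2$. Non-rectifiable sets with error $o(R^2)$ are known [CN, H1]. To my knowledge, none has been shown to have a rate near this threshold.

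**Theorem B.** *There is a non-rectifiable Delone set in $\mathbb R^2$ satisfying this estimate with $s=1$.*

### Method

In [H2], the relative density between two levels of a hierarchy is realized by shears. The cost is governed by the *mismatch* between the shears on neighbouring strips. There the mismatch can be made small. Consequently the density wave attached to a continued-fraction denominator is cheap, however many scales it survives.

Like [H2], we work with relative densities between levels, and our obstruction resembles the mismatch there. The proof has four steps.

1. On a supertile where a BL map is almost maximally stretched, the map must behave like a pair of orthogonal shears. Mismatch then forces the stretching to increase (Lemma 3).
2. Our substitution has large mismatch in every direction (Lemma 2).
3. Hence, in a rectifiable tiling, density waves must die out quickly (Proposition 4).
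4. Good rational approximations to $\xi$ produce waves that survive too long (§6).

The use of extremal stretching goes back to [BK1, M]. Our use of Hadamard matrices is the Rudin–Shapiro device, as in [F]. Subdivision along altitudes is classical, from Pólya's curve; compare [Sa]. The link between rational approximation and slowly decaying oscillations is familiar from [LvF].

### An extension theorem

Dymond and Kaluža [DK, Theorem 1.1] proved that every BL map $\mathbb Z^2\to\mathbb R^2$ extends to a BL homeomorphism of $\mathbb R^2$. So if $\Lambda$ is rectifiable, there is an $L$-BL homeomorphism $F$ of the plane with $F(\Lambda)=\mathbb Z^2$. Counting lattice points in $F(U)$ gives
$$|F(U)|=\#(\Lambda\cap U)+O(1+\operatorname{length}\partial U)\tag{1}$$
for every Jordan domain $U$ with rectifiable boundary.

Throughout, $\Theta_s$ is a standard nonnegative mollifier of radius $s$, and matrices carry the operator norm. In §§2–6, constants may depend on $\theta,n,L$ and the exponents $\gamma,\tau$ below. A subscript $\theta$ indicates dependence on $\theta$ alone.

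## 2. The substitution

Put $a=\sin\theta$, $b=\cos\theta$, $p=a^2$ and $q=b^2$, so that $p<q$ and $p+q=1$. Let $T$ have vertices $0$, $A=(b,0)$ and $B=(0,a)$. A *triangle* is an image of $T$ under a similarity $x\mapsto rgx+x_0$, with *size* $r>0$ and *orientation* $g\in O(2)$.

**Cuts and flips.** A *cut* along the altitude to the hypotenuse produces triangles of sizes $rb$ and $ra$, with orientations $g\rho_A$ and $g\rho_B$. Here $\rho_A,\rho_B$ are the linear reflections in the directions of the bisectors at $A,B$. These directions meet at angle $\pi/4$. So $\rho_A,\rho_B$ generate a dihedral group $D$ of order 8, whose rotation subgroup is $C_4$. Write $\rho=\rho_A$.

Two rounds of cuts produce four triangles, two of which form a rectangle. A *flip* replaces the diagonal of this rectangle by the other diagonal. It preserves sizes and changes an orientation $g$ to $\pm g\iota$, where $\iota=\operatorname{diag}(1,-1)$.

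**Slots and the marked rectangle.** Fix triangles $T_A,T_B$, obtained by repeated cuts, that lie in the interior of $T$ and within distance $1/10$ of $A$ and $B$ respectively. Let $n$ be large and odd, and perform $n$ rounds of cuts on $T$.

Every rotation in $D$ is a product of exactly four factors from $\{\rho_A,\rho_B\}$. So every triangle of round $n-4$ contains a triangle of round $n$ with orientation $\rho$. Round $n$ has only $n+1$ sizes. We can therefore choose $K$ triangles of round $n$ in $T_A$, with orientation $\rho$ and a common size $r\le b^n$, such that $K\geq2$ is a power of 2 and
$$Kr^2\ge c_\theta/n.\tag{2}$$
Call them the *slots*, and write them as $\phi_j(T)$ with $\phi_j(x)=r\rho x+x_j$, $1\le j\le K$. Also *mark* one rectangle in $T_B$ produced by the last two rounds.

**The rule.** Let $(H_{kj})$ be the $K\times K$ Sylvester–Hadamard matrix. Its entries are $\pm1$, its columns are orthogonal, its first row and column consist of ones, and $H_{22}=-1$.

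The labels are $\pm1,\dots,\pm K$, $*$ and $**$. To subdivide a labelled copy of $T$, perform $n$ rounds of cuts and then proceed as follows.

- **Label $+k$.** Slot $j$ gets label $H_{kj}\,j$. All other children get $+1$.
- **Label $-k$.** Slot $j$ gets label $-H_{kj}\,j$. The marked rectangle is flipped and its halves get $*$. All other children get $+1$.
- **Label $*$.** All children get $**$.
- **Label $**$.** The marked rectangle is flipped and its halves get $+1$. All other children get $*$.

The rule is transported to other triangles by similarities. One application of it is a *generation*.

A *type* is a pair (label, orientation). The prototiles of $\sigma(\theta,n)$ are the types descending from $(+1,I)$, scaled to unit area. Since $C_4$ is normal in $O(2)$, induction shows that the orientations lie in $D$ for numerical labels, in $D\iota$ for $*$, and in $D\iota\rho$ for $**$. So there are finitely many prototiles, and every child is a translate of a rescaled prototile.

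The children of $(+1,g)$ at its acute corners have types $(+1,g\rho_A)$ and $(+1,g\rho_B)$. Thus all types $(+1,g)$ with $g\in D$ descend from one another. Every label leads to $+1$, so the scheme is irreducible. The transitions $+1\to+k$ and $+2\to-2\to-1\to-k$ show that every type $(\pm k,g)$ with $g\in D$ occurs.

Taking the same corner child twice returns to the same type, with ratio $a^{2n}$ or $b^{2n}$. So the scheme is incommensurable when $\xi\notin\mathbb Q$.

**Charge.** Suppose a descendant of a triangle $V$ arises from $k$ cuts, $i$ of which select the smaller piece. Its area is $p^iq^{k-i}|V|$, and we define its *charge* relative to $V$ to be $i-pk$. Flips do not change charges. Under normalized area on $V$, the number $i$ is binomial with parameters $(k,p)$, whatever the labels.

For $V$ of size 1, let $S_m^V$ be the function equal to the charge on each descendant of generation $m$, and zero outside $V$. It has mean zero, and $|S_m^V|\le nm$. Round $k+1$ of cuts adds to the charge a function bounded by 1 that has mean zero on triangles of diameter at most $b^k$. Hence $S^V_m$ converges to a distribution $S^V$, and
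$$\Big|\langle S^V,f\rangle-\int S_m^Vf\Big|\le C_\theta\, b^{nm}\operatorname{Lip}f.\tag{3}$$

## 3. Large mismatch in every direction

Write $S^\ell$ for the distribution belonging to $T$ with label $\ell$, and put $\Delta^k=S^{+k}-S^{-k}$. The rule gives
$$\Delta^k=Z+\sum_{j=1}^KH_{kj}\,\Delta^j\circ\phi_j^{-1},\tag{4}$$
where $Z$ is independent of $k$ and supported in the marked rectangle. Let $x_*$ be the centre of that rectangle.

**Lemma 1.** *If $n$ is large, there is $c>0$ such that every unit vector $\nu$ satisfies*
$$\max_{\nu'\in\{\nu,\rho\nu\}}\big|\langle Z,((x-x_*)\cdot\nu')^2\rangle\big|\ge c.$$

*Proof.* Let $\mathcal L(f)$ be the limit, as $k\to\infty$, of the average over $T$ of $f$ times the charge after $k$ rounds of cuts without flips. As in (3), for every label $\ell$,
$$\langle S^\ell,f\rangle=|T|\,\mathcal L(f)+O_\theta(b^n\operatorname{Lip}f).$$

Use the coordinates $X=x_1/b$ and $Y=x_2/a$. Two rounds of cuts give the following pieces.

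| Similarity | Area fraction | Charge |
|---|---|---|
| $(p+qX,\ qY)$ | $q^2$ | $-2p$ |
| $(pX,\ q+pY)$ | $p^2$ | $2q$ |
| $(p-pY,\ qX)$ | $pq$ | $q-p$ |
| $(pY,\ q-qX)$ | $pq$ | $q-p$ |

The averages of $X,Y,XY$ over $T$ are $1/3,1/3,1/12$, and $\mathcal L(1)=0$. Summing over the four pieces gives
$$\mathcal L(X)=-\tfrac13pq(1+q)+(1-3pq)\mathcal L(X),$$
$$\mathcal L(Y)=\tfrac13pq(1+p)+(1-3pq)\mathcal L(Y),$$
$$\mathcal L(XY)=-\tfrac16pq(q-p)+(q-p)^2\mathcal L(XY)+pq\big(p\mathcal L(X)+q\mathcal L(Y)\big).$$
Thus $\mathcal L(X)=-(1+q)/9$, $\mathcal L(Y)=(1+p)/9$ and $\mathcal L(XY)=-(q-p)/72$. Therefore
$$\mathcal L\big((X-\tfrac12)(Y-\tfrac12)\big)=(q-p)/24\neq0.$$

Let $r_*$ and $g\in D$ be the size and orientation of one unflipped half of the marked rectangle. The two halves are related by a half-turn about $x_*$. A flip reverses the mixed second moment and preserves the other two. Writing $g^{-1}\nu=(\cos\varphi,\sin\varphi)$, we obtain
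$$\langle Z,((x-x_*)\cdot\nu)^2\rangle=r_*^4|T|\Big(\tfrac16ab(q-p)\sin2\varphi+O_\theta(b^n)\Big).$$
Replacing $\nu$ by $\rho\nu$ applies a reflection of $D$ to $g^{-1}\nu$, so it replaces $\varphi$ by $-\theta-\varphi$ modulo $\pi/2$. Since $\max(|\sin2\varphi|,|\sin(2\varphi+2\theta)|)\ge c_\theta$, the lemma follows. ∎

The next lemma says, in dual form, that the integrals of $S^V$ along neighbouring parallel lines differ by much more than the distance between the lines.

**Lemma 2.** *Fix $0<\gamma<1/2$, and let $n$ be sufficiently large. Let $V$ be a triangle of the scheme of size 1, let $\nu$ be a unit vector, and let $0<h<1$. There is a smooth $\psi$, supported in $V$ at distance at least $c$ from $\partial V$, such that*
$$|\langle S^V,\partial_\nu\psi\rangle|\ge1,\qquad\|\partial_{\nu^\perp}\psi\|_2\le Ch^{1/2-\gamma},$$
$$\|\nabla\psi\|_\infty\le Ch^{-1-\gamma},\qquad\|\nabla^2\psi\|_\infty\le Ch^{-2-\gamma}.$$

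*Proof.* Let $\mathcal N$ be the closed arc of unit vectors within angle $\pi/4$ of the direction $-\theta/2$. It is $\rho$-invariant, and its images under $C_4$ cover the circle. For $\nu\in\mathcal N$ we have $(A-B)\cdot\nu>\cos(3\pi/8)>0.38$. So the images of $T_A$ and $T_B$ under $x\mapsto x\cdot\nu$ are more than $1/10$ apart.

Fix an even $\eta\in C_c^\infty(-\frac12,\frac12)$ of integral 1, and put $\eta_h=h^{-1}\eta(\cdot/h)$. Define
$$W_{\nu,h}f(y)=h\,\langle f,\eta_h'(y-x\cdot\nu)\rangle,\qquad E(\nu,h)=\sum_k\|W_{\nu,h}\Delta^k\|_{L^2(\mathbb R)}^2.$$
A change of variables gives
$$\|W_{\nu,h}(f\circ\phi_j^{-1})\|_2^2=r^3\|W_{\rho\nu,h/r}f\|_2^2.$$

Let $\nu\in\mathcal N$ and $h\le1/10$. The transforms of $Z$ and of the sum in (4) have disjoint supports. Orthogonality of the columns of $H$ then gives the exact identity
$$E(\nu,h)=K\|W_{\nu,h}Z\|_2^2+Kr^3E(\rho\nu,h/r).\tag{5}$$

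For a polynomial $P$ we have $\int P\,W_{\nu,h}Z=-h\langle Z,(P'*\eta_h)(x\cdot\nu)\rangle$. Choose a cubic $P$ with $P'*\eta_h=(y-x_*\cdot\nu)^2$. Cauchy–Schwarz gives
$$\|W_{\nu,h}Z\|_2\ge ch\,\big|\langle Z,((x-x_*)\cdot\nu)^2\rangle\big|.$$
Lemma 1 and two applications of (5) now give $E(\nu,r/10)\ge c$, uniformly on $\mathcal N$.

By (2) and $r\le b^n$, we have $Kr^2\ge r^{\gamma/2}$ for large $n$. Iterating (5) gives
$$E(\nu,h)\ge ch^{1+\gamma/2}\qquad(\nu\in\mathcal N,\ h=r^j/10,\ j\ge1).$$
It suffices to prove the lemma for these values of $h$.

Choose $k$ such that $f=W_{\nu,h}\Delta^k$ has $\|f\|_2^2\ge ch^{1+\gamma/2}$. Applying (3) with $b^{nm}\asymp h^2$ shows that $\|f\|_\infty\le C\log(1/h)$. Fix $\chi\in C_c^\infty(\operatorname{int}T)$ equal to 1 near $T_A\cup T_B$, and set
$$\psi(x)=-2h\|f\|_2^{-2}\,\chi(x)\,(f*\eta_h)(x\cdot\nu).$$
Then $\langle\Delta^k,\partial_\nu\psi\rangle=2$. So $|\langle S^\ell,\partial_\nu\psi\rangle|\ge1$ for one of the labels $\ell=\pm k$.

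The derivative $\partial_{\nu^\perp}$ falls only on $\chi$, so $\|\partial_{\nu^\perp}\psi\|_2\le Ch/\|f\|_2$. Also $\|\nabla^i\psi\|_\infty\le Ch^{1-i}\|f\|_\infty/\|f\|_2^2$ for $i=1,2$. These imply the stated bounds.

Finally, write a general direction as $g\nu$ with $g\in C_4$ and $\nu\in\mathcal N$. By irreducibility, $V$ has a descendant of type $(\ell,g)$ within a bounded number of generations. Inside it, $S^V$ is a copy of $S^\ell$ plus a constant, and constants pair to zero with derivatives of test functions. Transport $\psi$ to this descendant and multiply it by a bounded constant. ∎

## 4. Mismatch forces stretching

Write $DF_V$ for the average of $\nabla F$ over $V$.

**Lemma 3.** *Take $\gamma,n$ as in Lemma 2. Let $V$ be a triangle of the scheme, and let $F$ be an $L$-BL homeomorphism of the plane with $\|DF_V\|\ge1/L$. Let $\zeta>0$ be small, and let $m\in\mathbb N$ and $\lambda,\varepsilon,u_0\in\mathbb R$ satisfy*
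$$b^{nm}\le\zeta^5,\qquad m(|\lambda|+|\varepsilon|)\le\sqrt\zeta.$$
*Suppose that every descendant $V'$ of generation $m$, with charge $S(V')$ relative to $V$, satisfies*

*(a) $\|DF_{V'}\|\le\|DF_V\|\,(1+\lambda S(V')+\zeta)$;*

*(b) $\big||F(V')|/|V'|-u_0-\varepsilon S(V')\big|\le\zeta$.*

*Then $|\varepsilon|\le C\zeta^{(2-\gamma)/3}$.*

*Proof.* Rescale so that $V$ has size 1. Choose orthonormal coordinates, and compose $F$ with a similarity, so that
$$\|DF_V\|=1,\qquad DF_Ve_2=e_2,\qquad\det\nabla F>0\ \text{a.e.}$$
This changes $L$, $u_0$, $\varepsilon$ and the error in (b) by bounded factors. Averaging (b) shows that $u_0=O(1)$.

For $s\in\{\zeta^4,\zeta^2\}$ put $F^s=F*\Theta_s$ and $S^s=S_m^V*\Theta_s$. We work on $V$ minus a boundary layer of width $O(\zeta^2)$, and write $O_1(\cdot)$ for a bound in $L^1$ on that set.

Replacing a bounded function by its averages on the descendants of generation $m$ changes its convolution with $\Theta_s$ by $O(\zeta^5/s)=O(\zeta)$. So (a) and (b) give
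$$\|\nabla F^s\|\le w^s:=1+\lambda S^s+C\zeta,\qquad(\det\nabla F)*\Theta_s=u_0+\varepsilon S^s+O(\zeta).\tag{6}$$

The function $w^s-\partial_2F_2^s$ is nonnegative. Its integral is $O(\zeta)$, because $\partial_2F_2$ has mean 1 on $V$ and $S_m^V$ has mean 0. Each row and column of $\nabla F^s$ has length at most $w^s$. Therefore
$$\partial_2F_2^s=1+\lambda S^s+O_1(\zeta),\qquad(\partial_1F_2^s)^2+(\partial_2F_1^s)^2=O_1(\zeta),\tag{7}$$
and consequently
$$\det\nabla F^s=(1+\lambda S^s)\,\partial_1F_1^s+O_1(\zeta).\tag{8}$$
Since $\|F^s-F\|_\infty\le Cs$, integration by parts gives, for every test function $f$,
$$\Big|\int(\det\nabla F^s-\det\nabla F)f\Big|\le Cs\|\nabla f\|_1.\tag{9}$$

Put $G=F^{\zeta^2}$ and $\tilde S=S^{\zeta^2}$. Convolve (8) for $s=\zeta^4$ with $\Theta_{\zeta^2}$. Using (6), (9) and $(|\lambda|+|\varepsilon|)|S_m^V|\le C\sqrt\zeta$, we get $\partial_1G_1=u_0+O_1(\sqrt\zeta)$. Inserting this in (8) for $s=\zeta^2$ gives
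$$\det\nabla G=\partial_1G_1+u_0\lambda\tilde S+O_1(\zeta).\tag{10}$$

Now apply Lemma 2 with $h=\zeta^{1/3}$, and put $\delta=\zeta^{(2-\gamma)/3}$. The test functions satisfy
$$\sqrt\zeta\,\|\partial_{\nu^\perp}\psi\|_2+\zeta\|\nabla\psi\|_\infty\le C\delta,\qquad\|\nabla^2\psi\|_\infty\le C/\zeta.$$
By (3), $\int\tilde S\,\partial_\nu\psi=\langle S^V,\partial_\nu\psi\rangle+O(m\zeta)$. After multiplication by $\lambda$ or $\varepsilon$, this error is $O(\zeta)$.

First take $\nu=e_1$. We have $\int\partial_2G_2\,\partial_1\psi=\int\partial_1G_2\,\partial_2\psi$. By (7) and Cauchy–Schwarz, $|\lambda|\le C\delta$.

Next take $\nu=e_2$. In the same way,
$$\int\partial_1G_1\,\partial_2\psi=\int\partial_2G_1\,\partial_1\psi=O(\delta).$$
By (6) and (9), $\int\det\nabla G\;\partial_2\psi=\varepsilon\int\tilde S\,\partial_2\psi+O(\delta)$. So (10) gives $|\varepsilon-u_0\lambda|\le C\delta$. The two bounds together prove the lemma. ∎

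## 5. Rectifiability forces density waves to decay

Put $\alpha=-\log p$, $\beta=-\log q$ and $d=\alpha-\beta>0$, so that $\xi=\alpha/\beta$. A *supertile* is a triangle of the scheme together with its subdivision into tiles of area at most 1.

Let $N(t)$ be the number of tiles in a supertile of area $e^t$. It is independent of the type, it is left-continuous, and it equals 1 for $t\le0$. The density $u(t)=e^{-t}N(t)$ lies in $[1,p^{-n}]$ for $t\ge0$. Define
$$Pv(t)=p\,v(t-\alpha)+q\,v(t-\beta),\qquad\partial v(t)=v(t-d)-v(t),\qquad g=\partial u.$$
Then $u(t)=P^nu(t)$ for $t>0$.

We have $P^kv(t)=\mathbb E\,v(t-k\beta-Id)$, where $I$ is binomial with parameters $(k,p)$. This distribution differs from its unit shift by $O(k^{-1/2})$ in total variation. Take $k$ to be a multiple of $n$ close to $t/(4\alpha)$. For large $t$ we obtain
$$|g(t)|\le Ct^{-1/2},\qquad|\partial g(t)|\le Ct^{-1/2}\sup_{[t/2,t]}|g|\le C/t.\tag{11}$$
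Rectifiability improves the exponent $1/2$.

**Proposition 4.** *Let $\xi$ be irrational, and take $\gamma,n$ as in Lemma 2. If some tiling of $\sigma(\theta,n)$ is rectifiable, then $g(t)=O(t^{-\tau})$ for every $0<\tau<(2-\gamma)/3$.*

*Proof.* Fix such a tiling, and let $F$ be as in (1).

**Step 1: the tiling contains supertiles of a dense set of areas.** Let $J\subset(0,\infty)$ be a nondegenerate compact interval avoiding the discrete set $\{i\alpha+j\beta:i,j\ge0\}$. Since $\xi$ is irrational, the gaps between the numbers $i\alpha+j\beta$ with $n\mid i+j$ tend to zero. So every sufficiently large supertile has a descendant with log-area in $J$.

Hence every point of a large generating patch lies within bounded distance of such a descendant. For a given type, its subdivision is the same, up to scaling, for all log-areas in $J$. Passing to the limit, our tiling contains a supertile with log-area in $J$.

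Fix a small $c_0>0$ with $n\alpha c_0^2\le1/4$, to be chosen in Step 4. For large $t$ put
$$R=\lfloor c_0\sqrt t\rfloor,\qquad m=\Big\lceil\frac{10\log R}{n\log(1/b)}\Big\rceil.$$
For a dense set of large $t$, the tiling contains a supertile $V_0$ of log-area $t+nm\beta$. Fix such a $t$. All descendants of $V_0$ of generation at most $R^2$ have log-area at least $3t/4$. The constants in Steps 2 and 3 do not depend on $c_0$.

**Step 2: an almost extremal supertile of small charge.** Let $X(V)$ denote charge relative to $V_0$, and put
$$w(V)=1+\frac{X(V)^2}{R^2},\qquad M_k=\max_{V\text{ of generation }k}\frac{\|DF_V\|}{w(V)}\le L.$$
The area-weighted average of $DF_{V'}$ over the children $V'$ of $V$ is $DF_V$. The corresponding average of $w(V')$ is $w(V)+npq/R^2$. So $(1+n/R^2)^kM_k$ is nondecreasing in $k$.

There is a constant $k_0$ with $M_{k_0}\ge c$. To see this, rescale $V_0$ to size 1 and mollify $F$ at a small constant radius. Along a fixed interior segment, the mollified gradient has norm at least $1/(2L)$ somewhere. Up to an error $O(b^{nk_0})$, this gradient is a convex combination of the matrices $DF_V$ of generation $k_0$. Also $w\le2$ in that generation when $R$ is large.

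It follows that $c\le M_k\le L$ for $k_0\le k\le R^2$. By the pigeonhole principle, some $k$ with $k_0\le k\le R^2-m$ satisfies
$$M_{k+m}\le(1+Cm/R^2)M_k.$$
Let $V$ attain $M_k$. Then $\|DF_V\|\ge c$ and $w(V)\le C$, so $|X(V)|\le CR$.

**Step 3: applying Lemma 3.** Let $V'$ lie $m$ generations below $V$, with charge $S$ relative to $V$. Then
$$\frac{w(V')}{w(V)}=1+\lambda S+O(m^2/R^2),\qquad\lambda=\frac{2X(V)}{R^2+X(V)^2},\qquad|\lambda|\le\frac1R.$$
So hypothesis (a) holds with $\zeta=C_1m^2/R^2$, for a large constant $C_1$.

Write $X(V)=i-pnk$, and put $t'=t-nk\beta-id$. Then $V'$ has log-area $t'-i'd$, where $i'=S+pnm\in[0,nm]$. By (1) and (11),
$$\frac{|F(V')|}{|V'|}=u(t'-i'd)+O(e^{-t/4})=u(t')+i'g(t')+O(m^2/t).$$
So (b) holds with $\varepsilon=g(t')$ and $u_0=u(t')+pnm\,g(t')$.

The remaining hypotheses follow from (11) and the choice of $m$, after enlarging $C_1$ and $L$ if necessary. Lemma 3 gives
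$$|g(t')|\le C(m/R)^{2(2-\gamma)/3}.$$

**Step 4: returning from $t'$ to $t$.** We have $g(t)=\mathbb E\,g(t-nk\beta-Id)$, where $I$ is binomial with parameters $(nk,p)$. Since $k\le R^2$ and $|X(V)|\le CR$, we have $\mathbb E|I-i|\le CR$. By (11),
$$|g(t)-g(t')|\le CR\sup_{[t/2,t]}|\partial g|\le C_2c_0\sup_{[t/4,t]}|g|,$$
with $C_2$ independent of $c_0$. Choose $c_0\le1/(8C_2)$. For a dense set of large $t$, we then have
$$|g(t)|\le Ct^{-\tau}+\tfrac18\sup_{[t/4,t]}|g|.$$

Since $g$ is left-continuous, the finite quantity $Y(s)=\sup_{0<t\le s}t^\tau|g(t)|$ satisfies $Y(s)\le C+Y(s)/2$. So $Y$ is bounded. ∎

## 6. Proof of Theorem A

By hypothesis, there are $\mu>4$ and pairs of integers $Q,Q'$, with $Q\to\infty$, such that $\delta=Q\xi-Q'$ satisfies $0<|\delta|<Q^{1-\mu}$.

Choose $\tau<2/3$ with $(2\tau-1)(\mu-1)>1$. Then choose $\gamma$ with $\tau<(2-\gamma)/3$, and take any $n$ large enough for Lemma 2. Suppose that some tiling of $\sigma(\theta,n)$ is rectifiable.

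The function $v(t)=e^{-t}(N(t)-1)$ vanishes for $t\le0$, and on all of $\mathbb R$ it satisfies
$$v=P^nv+(2^n-1)e^{-t}\mathbf 1_{t>0}.$$
For $\operatorname{Re}z>0$, the Laplace transform of $\partial v$ is therefore
$$\int_0^\infty\partial v(t)e^{-zt}\,dt=\frac{(2^n-1)(e^{-zd}-1)}{(1+z)\big(1-(pe^{-z\alpha}+qe^{-z\beta})^n\big)}.\tag{12}$$
Since $\partial v=g+O(e^{-t})$, Proposition 4 bounds the left side by $C(\operatorname{Re}z)^{\tau-1}$.

Put
$$x=\frac{2\pi\delta}{p\xi+q},\qquad\omega=\frac{2\pi Q-px}{\beta},\qquad z=\delta^2+i\omega.$$
Modulo $2\pi$ we have $\omega\beta\equiv-px$ and $\omega\alpha\equiv qx$. The first-order terms cancel in
$$pe^{-z\alpha}+qe^{-z\beta}=1+O(\delta^2).$$
On the other hand, $|e^{-zd}-1|\ge c|\delta|$ and $|1+z|\le CQ$. So (12) gives
$$\frac{c}{Q|\delta|}\le|\delta|^{2\tau-2}.$$
Hence $c\le Q|\delta|^{2\tau-1}\le Q^{1-(2\tau-1)(\mu-1)}$, which tends to 0. This contradiction proves Theorem A. ∎

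## 7. Proof of Theorem B

The notation in this section is independent of §§2–6. We again use rigidity near extremal stretching. We can now place thin strips in all directions, and a density contrast $\varepsilon$ will force a change in stretching that is linear in $\varepsilon$.

Let $\varepsilon$ be a small power of $1/2$. For $\rho>0$, an *axis* of scale $\rho$ is a segment of length at most $2\rho$ with endpoints in $\rho\varepsilon^2\mathbb Z^2$. Let $\Gamma(\rho)$ be the union of the cells of the grid $\rho\varepsilon^{11}\mathbb Z^2$ whose distance from some axis is at most $\rho\varepsilon^{11}$.

This set is periodic under $\rho\varepsilon^2\mathbb Z^2$. There are $O(\varepsilon^{-4})$ axes per period cell, so it has density $O(\varepsilon^3)$.

Call $g:\mathbb R^2\to[0,1]$ an *$\varepsilon$-pattern* if $g=0$ on $\Gamma(\varepsilon^{14})$ and $g=1$ on $\Gamma(1)\setminus\Gamma(\varepsilon^{14})$. For a BL map $F$ put
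$$b_F(r)=\inf_{|x-x'|\ge r}\frac{|F(x)-F(x')|}{|x-x'|}.$$

**Proposition 5.** *For each $L$ there is $c>0$ such that the following holds for all sufficiently small $\varepsilon$. Let $F$ be an $L$-BL homeomorphism of the plane, let $g$ be an $\varepsilon$-pattern, and let $\kappa>0$ and $\varepsilon'\in[\varepsilon/4,\varepsilon]$. Suppose that*
$$\Big||F(U)|-\kappa\int_U(1+\varepsilon'g)\Big|\le\varepsilon^{90}(1+\operatorname{length}\partial U)\tag{13}$$
*for every Jordan domain $U$ with rectifiable boundary. Then $b_F(\varepsilon^{100})\le(1-c\varepsilon)\,b_F(1)$.*

*Proof.* Put $\zeta=c\varepsilon$, and suppose that the conclusion fails. In Steps 1–3, implied constants depend only on $L$, while $\varepsilon$ is small in terms of $L$ and $c$. Note that (13) forces $\kappa\asymp1$.

Rescale the target so that $b_F(\varepsilon^{100})=1$. This changes $L$, $\kappa$ and the error in (13) by bounded factors. Then $H=F^{-1}$ satisfies
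$$|H(y)-H(y')|\le\max(|y-y'|,\varepsilon^{100}).\tag{14}$$
Some pair with $|y-y'|\ge1$ has $|H(y)-H(y')|\ge(1-\zeta)|y-y'|$. By subdividing the segment $[y,y']$, we may assume that $1\le|y-y'|\le2$.

**Step 1: rigidity near an almost extremal pair.** Let $s\asymp\zeta$. Consider any pair with $\ell=|y-y'|\in[\varepsilon^{20},2]$ and $|H(y)-H(y')|\ge(1-s)\ell$. Choose coordinates so that $y=H(y)=0$, $y'=\ell e_1$, $H(y')$ lies on the positive first axis, and $H$ preserves orientation. Put
$$w=\ell\sqrt s,\qquad\Pi=[\ell/4,3\ell/4]\times[-10Lw,10Lw].$$
Applying (14) between $z$ and each of $y,y'$ gives
$$H_1(z)=z_1+O(s\ell)\qquad(z\in\Pi).\tag{15}$$

Let $G=H*\Theta_{\varepsilon^{50}}$. By (14) and the bound $\|\nabla^2G\|=O(\varepsilon^{-50})$, we have $\|\nabla G\|\le1+s$. The function $e=1+2s-\partial_1G_1$ is at least $s$, and by (15) its mean on $\Pi$ is $O(s)$. Looking at the first row and column of $\nabla G$, we find
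$$|\partial_1G_1-1|+(\partial_1G_2)^2+(\partial_2G_1)^2+|\det\nabla G-\partial_2G_2|=O(e).\tag{16}$$
For a rectangle $\Sigma\subset\Pi$, Stokes' formula and (13) give
$$\int_\Sigma\det\nabla G=|H(\Sigma)|+O(\varepsilon^{50})=(1+O(\varepsilon))\frac{|\Sigma|}{\kappa}+O(\varepsilon^{50}).\tag{17}$$

Let $Q\subset\Pi$ be an axis-parallel square of side $10Lw$, and let $D\ge s$ be the mean of $e$ on $Q$. We claim that
$$\operatorname{osc}_Q(H_1-z_1)+\operatorname{osc}_Q(H_2-z_2/\kappa)=O(w\sqrt D).\tag{18}$$

We may assume $D<1$, replace $H$ by $G$, and rescale $Q$ to a unit square. Put $\varphi=G_2-z_2/\kappa$. By (16), $\varphi$ oscillates by $O(\sqrt D)$ on some horizontal line in $Q$.

Join any point of $Q$ to that line by a vertical rectangle $\Sigma\subset Q$ of width $\sqrt D$. By (16), (17) and $\varepsilon\le\sqrt s$,
$$\int_\Sigma\partial_2\varphi=O\big(D+\varepsilon\sqrt D+\varepsilon^{50}/w^2\big)=O(D).$$
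So the averages of $\varphi$ on the two ends of $\Sigma$ differ by $O(\sqrt D)$. Since $\varphi$ is Lipschitz, $\operatorname{osc}\varphi=O(\sqrt D)$. The same argument with the coordinates exchanged, using only (16), handles $G_1-z_1$. This proves (18).

**Step 2: finding a straight segment.** Call a segment $I$ in the source *$s$-straight* if the images of its endpoints are at most $(1+s)|I|$ apart and $F(I)$ lies within $\sqrt s\,|I|$ of the line through them.

Apply Step 1 to our initial pair, with $s=\zeta$. Divide the middle third of $[y,y']$ into $\lceil s^{-1/2}\rceil$ equal pieces $J_j$. Let $Q_j$ be the squares of side $10Lw$ with the same centres. They have bounded overlap, so the corresponding means $D_j$ have average $O(s)$.

Let $v_j$ be the increment of $H$ along $J_j$, divided by $|J_j|$. Then $|v_j|\le1$ by (14), and the first coordinates $v_{j,1}$ have average $1-O(s)$ by (15). Choose $j$ with $1-v_{j,1}+D_j=O(s)$. In particular $v_{j,2}=O(\sqrt s)$.

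Let $I$ join the $H$-images of the endpoints of $J_j$. Then $F(I)\subset Q_j$, and $H_2$ oscillates by $O(w\sqrt s)$ on $F(I)$. By (18), so does $z_2$. Hence $I$ is $O(\zeta)$-straight, with length $\asymp\sqrt\zeta$.

Moving its endpoints by $O(\varepsilon^2)$ preserves these properties. So we may take $I$ to be an axis of scale 1.

**Step 3: descending along the segment.** Let $I$ be $s$-straight, with $s\asymp\zeta$ and $\varepsilon^{20}\le|I|\le1$. We claim that it has an $O(s)$-straight subsegment of length $\asymp\sqrt s\,|I|$.

Apply Step 1 to the images of its endpoints. The curve $F(I)$ stays in the strip $|z_2|\le w$ and crosses the line $z_1=\ell/2$. By (15) and continuity, the middle third of $I$ maps into $\Pi$, and $F_1(x)=x_1+O(s\ell)$ there.

Divide this middle third into $\lceil s^{-1/2}\rceil$ equal pieces $I_j$. Each $F(I_j)$ lies in the square $Q_j$ of side $10Lw$ whose centre has the coordinates of the midpoint of $I_j$. Again the $D_j$ have average $O(s)$. By (18), $F(x)-x$ oscillates by $O(w\sqrt{D_j})$ on $I_j$.

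Let $v_j$ now be the increment of $F$ along $I_j$, divided by $|I_j|$. Then $v_j=e_1+O(\sqrt{D_j})$, so
$$1\le|v_j|\le v_{j,1}+O(D_j).$$
The $v_{j,1}$ have average $1+O(s)$. Hence some $j$ has $|v_j|-1+D_j=O(s)$, and this $I_j$ proves the claim.

Apply the claim 23 times. We obtain a $C_1\zeta$-straight segment $I$ of length $\asymp\zeta^{12}$, lying on an axis of scale 1, where $C_1$ depends only on $L$. Fix $c=1/(8C_1)$.

**Step 4: two area comparisons.** Put $h=\varepsilon^{14}$, and let
$$M=\sup_{|x-x'|=h}|F(x)-F(x')|/h.$$
We use the fact that the $r$-neighbourhood of a curve has area at least $2r$ times the distance between its endpoints.

Let $J$ be the segment joining the endpoints of $F(I)$, and let $U$ be the preimage of the $Mh$-neighbourhood of $J$. Then $U$ contains the $h$-neighbourhood of $H(J)$, so $|U|\ge2h|I|$.

The set $U$ lies within $O(\varepsilon^{12})$ of $I$, so $U\subset\Gamma(1)$. Covering $U$ by period cells of $\Gamma(\varepsilon^{14})$ shows that $g=1$ on all but a fraction $O(\varepsilon^3)$ of $U$. Moreover,
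$$|F(U)|=2Mh|J|(1+O(\varepsilon^2)),\qquad|J|\le(1+\varepsilon/8)|I|.$$
So (13) gives
$$M\ge\kappa(1+\varepsilon/8)-O(\varepsilon^2).\tag{19}$$

Next take a pair at distance $h$ that almost attains $M$, and move its points to the grid $\varepsilon^{16}\mathbb Z^2$. This gives an axis of scale $\varepsilon^{14}$ whose endpoints are stretched by at least $M-O(\varepsilon^2)$. By the triangle inequality, the same holds for some subsegment $I'$ of length $\asymp\varepsilon^{26}$.

Let $U'$ be the $\varepsilon^{28}$-neighbourhood of $I'$. Then $g=0$ on $U'$. By (14), $F(U')$ contains the $\varepsilon^{28}$-neighbourhood of $F(I')$. Now (13) gives $M\le\kappa+O(\varepsilon^2)$, which contradicts (19). ∎

**Construction of the set.** Choose nonincreasing powers of $1/2$ with $\varepsilon_k\asymp1/(k\log k)$, for $k\ge k_0$ with $k_0$ large. Put $r_{k_0}=1$ and $r_{k+1}=\varepsilon_k^{-100}r_k$. Using the parameter $\varepsilon_k$ in the definition of $\Gamma$, let
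$$G_k^0=r_{k+1}\Gamma(\varepsilon_k^{14}),\qquad G_k=G_k^0\cup r_{k+1}\Gamma(1).$$

Define a density $f$ as follows. If $k$ is the least index with $x\in G_k$, put $f(x)=1$ when $x\in G_k^0$, and $f(x)=1+\varepsilon_k$ otherwise. If there is no such index, put $f(x)=1$.

Cut each strip $\mathbb R\times[j,j+1]$ into rectangles on which $f$ has integral 1, and let $\Lambda$ be the set of their centres. This is a Delone set, and
$$\#(\Lambda\cap U)=\int_Uf+O(1+\operatorname{length}\partial U).\tag{20}$$

Let $f_k$ be defined like $f$, using only the indices at least $k$. Then $f_k=1+\varepsilon_kg_k$, where $g_k(r_{k+1}\,\cdot)$ is an $\varepsilon_k$-pattern. Up to null sets, $g_k$ is constant on the cells of $r_k\mathbb Z^2$.

The set $\bigcup_{j<k}G_j$, and the restriction of $f$ to it, are $r_k\mathbb Z^2$-periodic. This set has density at most $1/2$, and $f=f_k$ outside it. So the average of $f$ on each cell of $r_k\mathbb Z^2$ is
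$$\kappa_k(1+\varepsilon_k'g_k),\qquad\text{with constants }\kappa_k\in[1,2],\quad\varepsilon'_k\in[\varepsilon_k/4,\varepsilon_k].\tag{21}$$

**Discrepancy.** By (20) and (21), every square of side $R\ge r_{k+1}$ contains $(\kappa_k+O(\varepsilon_k))R^2$ points of $\Lambda$. Hence $\kappa_k$ converges to some $\varrho$, and $\kappa_k=\varrho+O(\varepsilon_k)$. For $r_{k+1}\le R<r_{k+2}$ we have $\log R=O(k\log k)$, so $\varepsilon_k=O(1/\log R)$. This is the required estimate.

**Non-rectifiability.** Suppose that $F$ is as in (1). By (20) and (21), Proposition 5 applies to $x\mapsto F(r_{k+1}x)/r_{k+1}$ for all large $k$. It gives
$$b_F(r_k)\le(1-c\varepsilon_k)\,b_F(r_{k+1}).$$
Since $\sum_k\varepsilon_k=\infty$, this contradicts $1/L\le b_F\le L$. Theorem B follows. ∎
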